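\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Capacity and contractions of systems of balls]{Capacity, Field Energies, and Contractions of Systems of Balls}
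\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the capacity of a finite union of balls can increase when their centres are brought closer together. This is the many-ball form of the ``sleeping armadillos'' problem of Glasser and Davison. We prove that in the plane the logarithmic capacity never increases. In every dimension $n\geq3$, we prove that the Newtonian capacity never increases when the distances shrink along a continuous motion, even one that uses two additional dimensions. The number of balls and their radii are arbitrary, and overlaps are allowed. The proof extends the marginalisation method of Aishwarya and Li to energies defined by a variational problem. Such an energy on $\R^n$ is recovered from a fourth-order energy on $\R^{n+2}$, whose first variation is a sum of pair interactions of one sign.
\end{abstract}
\maketitle

\section{Introduction}

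\subsection{Heat loss, capacity, and the main question}
Picture a compact set $K\subseteq\R^n$, $n\geq3$, as a warm body in a cold medium. If the body is held at temperature $1$ and the temperature vanishes at infinity, then in the steady state the body loses heat at a rate equal to its \textbf{Newtonian capacity} $\capa(K)=\Capa_0(K)$. Here, for $m\geq0$ and in any dimension,
\begin{equation}\label{eq: capm}
\Capa_m(K)=\inf\left\{\int_{\R^n}\bigl(|\nabla u|^2+mu^2\bigr)\dd x \;:\; u\in C_c^\infty(\R^n),\ u\geq1\text{ on }K\right\}.
\end{equation}
For $m>0$ the medium absorbs heat, and we call $\Capa_m$ the \textbf{screened capacity}. When $n=2$, the symbol $\capa(K)$ stands instead for the \textbf{logarithmic capacity}, given by
\begin{equation}\label{eq: logcap}
\log\capa(K)=\sup_{\mu}\iint\log|x-y|\dd\mu(x)\dd\mu(y),
\end{equation}
where $\mu$ runs over the probability measures on $K$.

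Our bodies will be unions of closed balls. For centres $\bp=(p_1,\ldots,p_k)$ in $\R^n$ and positive radii $\br=(r_1,\ldots,r_k)$, write
\[
\ball(\bp,\br)=\bigcup_{i=1}^k\ball(p_i,r_i).
\]
A configuration $\bq$ is a \textbf{contraction} of $\bp$ if $|q_i-q_j|\leq|p_i-p_j|$ for all $i,j$.

Glasser and Davison \cite{GD} found numerically that two equal balls in $\R^3$ lose less heat as they approach each other, and offered this as the reason why sleeping armadillos huddle. Eremenko \cite{Eremenko} proved their observation and raised further questions. Solynin \cite{Solynin} surveys the subject, answers some of these questions, and lists open problems about systems of many balls. For a whole herd, the question of Glasser and Davison reads as follows.

\begin{question}\label{q: main}
Let $n\geq2$, and let $\bq$ be a contraction of $\bp$ in $\R^n$. Is it true, for all radii $\br$, that
\begin{equation}\label{eq: main}
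\capa\ball(\bq,\br)\leq\capa\ball(\bp,\br)\,?
\end{equation}
Is this true at least if the centres can be moved from $\bp$ to $\bq$ with no distance ever increasing?
\end{question}

Two classical tools come close to this question. The first is the principle that a $1$-Lipschitz map does not increase capacity \cite{Landkof,Ransford}. It does not apply, because only the centres are contracted: the map that translates each ball along with its centre is usually not $1$-Lipschitz. The second is polarisation (see \cite{Dubinin,Solynin}, and \cite{BSV} for a hyperbolic setting), which handles rearrangements built from reflections in hyperplanes. As far as we know, both parts of Question \ref{q: main} were open for a general number of balls in every dimension $n\geq2$.

With volume in place of capacity, \eqref{eq: main} is the Kneser--Poulsen conjecture. It was proved for continuous motions by Csik\'os \cite{Csikos}, and in the plane by Bezdek and Connelly \cite{BC}. For recent progress in higher dimensions, see \cite{WP,ABPR}. A related monotonicity theorem, for the ground state energy of a one-electron molecule, is due to Lieb \cite{Lieb}. Unlike volume, capacity is nonlocal. The charge on each ball is displaced by all the others, and this happens even when the balls are disjoint.

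\subsection{Monotonicity of capacity under contractions}
In the plane, we answer Question \ref{q: main} completely.

\begin{theorem}\label{thm: plane}
Inequality \eqref{eq: main} holds for every contraction in $\R^2$ and all radii. Moreover, if $K\subseteq\R^2$ is compact and $T:K\to\R^2$ is $1$-Lipschitz, then
\begin{equation}\label{eq: tube}
\capa\bigl(T[K]+\ball(0,r)\bigr)\leq\capa\bigl(K+\ball(0,r)\bigr)
\end{equation}
for every $r>0$.
\end{theorem}

This is a consequence of a result valid in all dimensions. We say that $\bq$ is reached from $\bp$ by a \textbf{continuous contraction in $\R^N$} if there is a continuous path $\{\bp(t)\}_{t\in[0,1]}$ of configurations in $\R^N$ such that each $|p_i(t)-p_j(t)|$ is nonincreasing, starts at $|p_i-p_j|$, and ends at $|q_i-q_j|$.

\begin{theorem}\label{thm: capacity}
Let $n\geq2$, and let $\bp,\bq$ be configurations in $\R^n$. Suppose that $\bq$ is reached from $\bp$ by a continuous contraction in $\R^{n+2}$. Then \eqref{eq: main} holds for all radii $\br$, and
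\begin{equation}\label{eq: screened}
\Capa_m\ball(\bq,\br)\leq\Capa_m\ball(\bp,\br)\qquad\text{for every }m>0.
\end{equation}
\end{theorem}

Thus the second part of Question \ref{q: main} has a positive answer in every dimension. In $\R^3$, the total heat loss of any number of balls, of any sizes, does not increase while they move closer together. The two spare dimensions also cover many contractions for which no motion is given.

\begin{corollary}\label{cor: special}
Let $\bq$ be a contraction of $\bp$ in $\R^n$, $n\geq2$. Then \eqref{eq: main} and \eqref{eq: screened} hold for all radii in each of the following cases.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{item: coplanar} One of the two configurations lies in a two-dimensional plane.
\item\label{item: few} There are at most $n+3$ balls.
\item\label{item: coordinate} The contraction is coordinatewise, that is, each coordinate of $q_i-q_j$ is at most the same coordinate of $p_i-p_j$ in absolute value.
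\end{enumerate}
\end{corollary}

For instance, case \ref{item: coplanar} covers every contraction of a system of equal balls resting on a flat floor in $\R^3$. For volume, case \ref{item: few} is in \cite{BC} and case \ref{item: coordinate} is in \cite{BN}.

\begin{remark}\label{rem: limits}
We do not prove \eqref{eq: main} for arbitrary contractions when $n\geq3$. Our argument treats all $m>0$ alike, and \eqref{eq: capm} shows that $\Capa_m(K)/m$ tends to the volume of $K$ as $m\to\infty$. So an extension of \eqref{eq: screened} to all contractions in $\R^n$ would also prove the Kneser--Poulsen conjecture in $\R^n$.
\end{remark}

\subsection{Field energies and marginalisation}
Our strategy comes from the work of Aishwarya and Li \cite{AL} on internal energies $\int U(\rho)$ of Gaussian mixtures $\rho$, which in turn builds on \cite{BC}. To compare an energy on $\R^n$, they find a \emph{different} energy on $\R^{n+2}$ of which it is the marginal. They prove that the new energy is monotone under continuous contractions, by writing its variation as a sum over pairs. The leapfrog motion of Alexander \cite{Alexander} then gives every contraction of the plane.

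For capacity, it is not evident what the energy on $\R^{n+2}$ should be, since the equilibrium potential in $\R^{n+2}$ does not restrict to the one in $\R^n$. We construct such an energy for a general class of variational problems.

Fix $m>0$, and put
\[
a^{\bp}(x)=\left(\tfrac12|x-p_1|^2,\ldots,\tfrac12|x-p_k|^2\right).
\]
An \textbf{interaction} is a function $W(s,a)$ on $\R\times\R^k$. Subscripts $s$ and $i$ denote its derivatives in $s$ and $a_i$. We call $W$ \textbf{admissible} if it satisfies the regularity conditions of Definition \ref{def: admissible} and
\begin{equation}\label{eq: signs}
W_{ss}\geq0,\qquad W_{si}\geq0,\qquad W_{ij}\leq0\quad(i\neq j).
\end{equation}
The \textbf{field energy} of a configuration $\bp$ in $\R^n$ is
\begin{equation}\label{eq: field}
\cE(\bp)=\inf_{u\in H^1(\R^n)}\int_{\R^n}\left(\frac12|\nabla u|^2+\frac m2u^2+W(u,a^{\bp})\right)\dd x.
\end{equation}
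Screened capacity arises in the limit where $W$ strongly penalises values $u<1$ inside the balls. Theorem \ref{thm: capacity} will therefore follow from the next result.

\begin{theorem}\label{thm: field}
Let $W$ be admissible, and let $\bp,\bq$ be configurations in $\R^n$. If $\bq$ is reached from $\bp$ by a continuous contraction in $\R^{n+2}$, then $\cE(\bq)\leq\cE(\bp)$.
\end{theorem}

For a configuration $\bp$ in $\R^{n+2}$, we define the \textbf{lifted energy} $\cF(\bp)$ as the infimum, over $u\in H^2(\R^{n+2})$, of
\begin{equation}\label{eq: lifted}
\cJ_{\bp}(u)=\int_{\R^{n+2}}\left(\frac14\bigl(-\Delta u+mu+W_s(u,a^{\bp})\bigr)^2-\sum_{i=1}^kW_i(u,a^{\bp})\right)\dd x.
\end{equation}
It has the two properties that the strategy requires.

\begin{theorem}\label{thm: monotone}
If $W$ is admissible, then $\cF$ is nonincreasing along every continuous contraction in $\R^{n+2}$.
\end{theorem}

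\begin{theorem}\label{thm: marginal}
If $W$ is admissible and $\bp$ lies in $\R^n\times\{0\}$, then $\cF(\bp)=2\pi\,\cE(\bp)$.
\end{theorem}

The functional $\cJ_{\bp}$ need not be convex, and its Euler--Lagrange equation has order four. Both theorems rest on the fact that every minimiser nevertheless satisfies
\begin{equation}\label{eq: key}
\nabla u(x)=-\sum_{i=1}^k w_i(x)\,(x-p_i),\qquad w_i\geq0,
\end{equation}
where the weights $w_i$ solve linear equations of order two. This identity resolves the force on each centre into repulsions from the other centres. When the centres lie in $\R^n$, it also forces $u$ to be radial in the two extra variables.

A squared field equation in dimension $n+2$ also produces an $n$-dimensional theory in the dimensional reduction of Parisi and Sourlas \cite{PS}. Theorem \ref{thm: marginal} is a deterministic statement of the same kind, and we prove it directly.

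\subsection{Organisation of the paper}
Section \ref{sec: energies} gives the precise hypotheses on $W$ and establishes \eqref{eq: key}. Theorem \ref{thm: monotone} is proved in Section \ref{sec: monotone}. Section \ref{sec: marginal} contains the proofs of Theorems \ref{thm: marginal} and \ref{thm: field}, and the construction of motions in $\R^{n+2}$. The results on capacity are deduced in Section \ref{sec: capacity}.

\begin{notation}
We identify $\R^n$ with $\R^n\times\{0\}\subseteq\R^{n+2}$. A configuration is also regarded as the matrix with columns $p_1,\ldots,p_k$. For matrices, $\Vert\cdot\Vert$ is the Hilbert--Schmidt norm and $\Vert\cdot\Vert_1$ is the trace norm. When its arguments are omitted, $W$ or any derivative of $W$ is evaluated at $(u(x),a^{\bp}(x))$.
\end{notation}

\section{Field energies and their lifts}\label{sec: energies}

\begin{definition}[Admissible interaction]\label{def: admissible}
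A smooth function $W:\R\times\R^k\to\R$ is \textbf{admissible} if it satisfies \eqref{eq: signs} and the following conditions.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item There is $L$ such that $W(s,a)=0$ whenever $\min_ia_i\geq L$.
\item For each compact $Q\subseteq\R^k$, the function $W_s$ and each of its partial derivatives, of any order, are bounded on $\R\times Q$.
\end{enumerate}
\end{definition}

\begin{examples}\label{ex: interactions}
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item[]
\item\label{item: soft} \textbf{Soft conductors.} Let $b$ be a smooth function that is positive on $(0,1)$ and zero elsewhere, and set
\begin{equation}\label{eq: g}
g(s)=\int_s^\infty(t-s)\,b(t)\dd t.
\end{equation}
Then $g$ is convex and nonincreasing. It is affine on $(-\infty,0]$, positive on $(-\infty,1)$, and zero on $[1,\infty)$. If $\phi_1,\ldots,\phi_k$ are smooth, nonincreasing, and zero for large arguments, then
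\[
W(s,a)=g(s)\sum_{i=1}^k\phi_i(a_i)
\]
is admissible. Indeed, $W_{ss}=g''\sum_i\phi_i\geq0$, $W_{si}=g'\phi_i'\geq0$, and $W_{ij}=0$ for $i\neq j$.

\item \textbf{Internal energies.} Let $U$ be smooth, convex, and zero near $0$, and let $\rho=\sum_i\mu_ie^{-a_i}$ with $\mu_i>0$. Then $W=-U(\rho)$ is admissible and independent of $s$. The optimal field is $u=0$, so
\[
\cE(\bp)=-\int_{\R^n}U(\rho)\dd x,\qquad \cF(\bp)=-\int_{\R^{n+2}}\rho\,U'(\rho)\dd x.
\]
The map $U\mapsto\rho U'$ is the inverse of Gaussian marginalisation in \cite{AL}. In this sense \eqref{eq: lifted} extends their construction.
\end{enumerate}
\end{examples}

Until the end of Section \ref{sec: marginal}, $W$ is a fixed admissible interaction.

\begin{lemma}\label{lem: existence}
For every configuration $\bp$ in $\R^{n+2}$, the functional $\cJ_{\bp}$ has a minimiser in $H^2(\R^{n+2})$. For each $R>0$ there is a constant $C_R$ with the following property. If all points of $\bp$ and $\bq$ lie in $\ball(0,R)$, and $u$ minimises $\cJ_{\bp}$, then
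\begin{equation}\label{eq: taylor}
\cF(\bq)\leq\cF(\bp)+\sum_{i=1}^k\bigl\langle\nabla_{p_i}\cJ_{\bp}(u),\,q_i-p_i\bigr\rangle+C_R\Vert\bq-\bp\Vert^2,
\end{equation}
where the gradients are taken with $u$ fixed.
\end{lemma}

\begin{proof}
We consider configurations in $\ball(0,R)$, and let constants depend on $R,W,m,n$. There is a fixed ball $B$ such that $W(s,a^{\bp}(x))=0$ for all $s$ and all $x\notin B$. For $x\in B$, the vector $a^{\bp}(x)$ stays in a fixed compact set. Hence $W_s$ and its derivatives are bounded there, and each derivative of $W$ in the $a$-variables alone is at most $C(1+|s|)$ in absolute value.

Since $\Vert(-\Delta+m)u\Vert_{L^2}$ is an equivalent norm on $H^2$, it follows that
\begin{equation}\label{eq: coercive}
\cJ_{\bp}(u)\geq c\Vert u\Vert_{H^2}^2-C,\qquad \cJ_{\bp}(0)\leq C,
\end{equation}
with $c>0$. A minimising sequence therefore has a subsequence converging weakly in $H^2$ and strongly in $L^2(B)$. The functions $W_s$ and $W_i$ are Lipschitz in $s$, so the corresponding terms in \eqref{eq: lifted} converge strongly in $L^2(B)$. By weak lower semicontinuity of the $L^2$ norm, the limit is a minimiser.

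The same bounds allow us to differentiate $\bp\mapsto\cJ_{\bp}(u)$ twice under the integral, and the second derivatives are at most $C(1+\Vert u\Vert_{H^2})$ in absolute value. By \eqref{eq: coercive}, the minimisers are uniformly bounded in $H^2$. Taylor's formula and the inequality $\cF(\bq)\leq\cJ_{\bq}(u)$ now give \eqref{eq: taylor}.
\end{proof}

Given a minimiser $u$ of $\cJ_{\bp}$, we set
\begin{equation}\label{eq: w}
w=\tfrac12\left(-\Delta u+mu+W_s\right),\qquad A=-\Delta+m+W_{ss},\qquad f_i=W_{si}.
\end{equation}
As functions of $x$, both $W_{ss}$ and $f_i$ are bounded, nonnegative, and compactly supported. So $A:H^2\to L^2$ is an isomorphism, and $A^{-1}$ is symmetric on $L^2$. Also, $Av\geq0$ implies $v\geq0$, as one sees by testing against the negative part of $v$. We may therefore define
\begin{equation}\label{eq: wi}
w_i=A^{-1}f_i\geq0.
\end{equation}

\begin{proposition}\label{prop: key}
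Let $u$ minimise $\cJ_{\bp}$. Then $u,w_1,\ldots,w_k$ are Schwartz functions, $w=\sum_iw_i$, and \eqref{eq: key} holds.
\end{proposition}

\begin{proof}
The first variation of $\cJ_{\bp}$ in a direction $h\in C_c^\infty$ vanishes, which says that
\[
\int\Bigl(w\,Ah-\sum_if_ih\Bigr)\dd x=0.
\]
Thus $Aw=\sum_if_i$ in the sense of distributions. Since $w\in L^2$, this gives $w\in H^2$, and hence $w=\sum_iw_i$.

For regularity, write the equations as
\begin{equation}\label{eq: system}
(-\Delta+m)w_i=f_i-W_{ss}w_i,\qquad(-\Delta+m)u=2w-W_s.
\end{equation}
The Green function of $-\Delta+m$ is positive and has integral $1/m$, so $0\leq w_i\leq\Vert f_i\Vert_{L^\infty}/m$. Both right-hand sides in \eqref{eq: system} are therefore bounded, and $u,w_i\in C^{1,\alpha}_{\mathrm{loc}}$ for $0<\alpha<1$. As $W$ is smooth, repeated use of interior Schauder estimates shows that $u$ and the $w_i$ are smooth. The first right-hand side now belongs to $C_c^\infty$, so $w_i$ is Schwartz by the Fourier transform. Then the second right-hand side is Schwartz, and so is $u$.

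Differentiating the definition of $w$, and using $\nabla a_i^{\bp}=x-p_i$, we get
\[
A\nabla u=2\nabla w-\sum_if_i\,(x-p_i),
\]
where $A$ acts on each component. On the other hand, the product rule gives
\[
A\bigl(w_i\,(x-p_i)\bigr)=f_i\,(x-p_i)-2\nabla w_i.
\]
Adding these identities and using $w=\sum_iw_i$, we find
\[
A\Bigl(\nabla u+\sum_iw_i\,(x-p_i)\Bigr)=0.
\]
The expression in parentheses is Schwartz and $A$ is injective on $H^2$. This proves \eqref{eq: key}.
\end{proof}

\section{Monotonicity of the lifted energy under continuous contractions}\label{sec: monotone}

We first write the variation of the lifted energy as a sum over pairs. This plays the part that Csik\'os's formula \cite{Csikos} plays for volume.

\begin{proposition}\label{prop: pairs}
Let $u$ minimise $\cJ_{\bp}$, and for $i\neq j$ put
\[
\omega_{ij}=\int_{\R^{n+2}}\bigl(f_iw_j-W_{ij}\bigr)\dd x.
\]
Then $\omega_{ij}=\omega_{ji}\geq0$, and
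\begin{equation}\label{eq: pairs}
\nabla_{p_i}\cJ_{\bp}(u)=\sum_{j\neq i}\omega_{ij}\,(p_i-p_j).
\end{equation}
\end{proposition}

\begin{proof}
The symmetry of $\omega_{ij}$ follows from that of $A^{-1}$. Its sign follows from \eqref{eq: signs} and \eqref{eq: wi}.

Since $\nabla_{p_i}a_i^{\bp}=-(x-p_i)$ and $w=\sum_jw_j$, differentiating \eqref{eq: lifted} gives
\begin{equation}\label{eq: variation}
\nabla_{p_i}\cJ_{\bp}(u)=\sum_{j=1}^k\int\bigl(W_{ij}-f_iw_j\bigr)(x-p_i)\dd x.
\end{equation}
The function $x\mapsto W_i(u(x),a^{\bp}(x))$ is smooth and compactly supported, so its gradient has integral zero. By the chain rule and \eqref{eq: key}, this means
\begin{equation}\label{eq: zero}
0=\int\Bigl(f_i\nabla u+\sum_{j=1}^kW_{ij}\,(x-p_j)\Bigr)\dd x
=\sum_{j=1}^k\int\bigl(W_{ij}-f_iw_j\bigr)(x-p_j)\dd x.
\end{equation}
Subtract \eqref{eq: zero} from \eqref{eq: variation}. The term $j=i$ cancels, and the remaining terms give \eqref{eq: pairs}.
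\end{proof}

\begin{lemma}\label{lem: quadratic}
Let $\bp,\bq$ be configurations in $\ball(0,R)\subseteq\R^{n+2}$, with Gram matrices $G=\bp^{\mathsf T}\bp$ and $H=\bq^{\mathsf T}\bq$. If $\bq$ is a contraction of $\bp$, then
\begin{equation}\label{eq: quadratic}
\cF(\bq)\leq\cF(\bp)+C_R\Vert H^{1/2}-G^{1/2}\Vert^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq: pairs} and the inequality $\langle v,v'-v\rangle\leq\frac12(|v'|^2-|v|^2)$, the linear term in \eqref{eq: taylor} is
\begin{multline*}
\sum_{i<j}\omega_{ij}\bigl\langle p_i-p_j,\,(q_i-q_j)-(p_i-p_j)\bigr\rangle\\
\leq\frac12\sum_{i<j}\omega_{ij}\bigl(|q_i-q_j|^2-|p_i-p_j|^2\bigr)\leq0.
\end{multline*}
Hence $\cF(\bq)\leq\cF(\bp)+C_R\Vert\bq-\bp\Vert^2$.

Since $\cF$ is invariant under isometries, we may replace $\bq$ here by $O\bq$ for any orthogonal matrix $O$. We have
\[
\min_O\Vert O\bq-\bp\Vert^2=\tr G+\tr H-2\Vert\bq\bp^{\mathsf T}\Vert_1.
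\]
The polar decompositions of $\bp$ and $\bq$ give
\[
\Vert\bq\bp^{\mathsf T}\Vert_1=\Vert H^{1/2}G^{1/2}\Vert_1\geq\tr\bigl(H^{1/2}G^{1/2}\bigr).
\]
So the minimum is at most $\Vert H^{1/2}-G^{1/2}\Vert^2$.
\end{proof}

It remains to show that the quadratic error does not accumulate along a motion, even one that is merely continuous. We use the Powers--St{\o}rmer inequality \cite{PowersStormer}: for positive semidefinite matrices $G$ and $H$,
\begin{equation}\label{eq: PS}
\Vert H^{1/2}-G^{1/2}\Vert^2\leq\Vert H-G\Vert_1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: monotone}]
It is enough to compare the endpoints of a continuous contraction $\{\bp(t)\}_{t\in[0,1]}$. Translate so that $p_1(t)=0$ for all $t$. All points then stay in a fixed ball $\ball(0,R)$. We take as a new parameter
\[
\tau=\sum_{i<j}\bigl(|p_i(0)-p_j(0)|^2-|p_i(t)-p_j(t)|^2\bigr),
\]
which is continuous and nondecreasing in $t$, with range $[0,\ell]$, say. Every summand is nondecreasing, so each squared distance is a well-defined $1$-Lipschitz function of $\tau$. Thus the Gram matrix is a Lipschitz function $G(\tau)$, and the lifted energy is a well-defined function $\varphi(\tau)$.

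By \eqref{eq: quadratic} and \eqref{eq: PS}, for $0\leq\tau<\tau+h\leq\ell$,
\begin{equation}\label{eq: increment}
\varphi(\tau+h)-\varphi(\tau)\leq C_R\Vert G(\tau+h)^{1/2}-G(\tau)^{1/2}\Vert^2\leq Ch.
\end{equation}
So $\varphi(\tau)-C\tau$ is nonincreasing. It follows that $\varphi$ is differentiable almost everywhere and that $\varphi(\ell)-\varphi(0)\leq\int_0^\ell\varphi'$. It therefore suffices to show that $\varphi'(\tau)\leq0$ at each $\tau\in(0,\ell)$ where both $\varphi$ and $G$ are differentiable.

Fix such a $\tau$. Let $X=G(\tau)^{1/2}$ and $Z=G(\tau+h)^{1/2}-X$, and let $\Pi$ be the orthogonal projection onto $\ker X$. By \eqref{eq: increment} we have $\Vert Z\Vert^2=O(h)$, and so
\[
XZ+ZX=G(\tau+h)-G(\tau)-Z^2=O(h).
\]
In an orthonormal eigenbasis of $X$, with eigenvalues $\lambda_\alpha\geq0$, this gives $Z_{\alpha\beta}=O(h)$ whenever $\lambda_\alpha+\lambda_\beta>0$. The squares of the other entries sum to at most
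\[
\Vert Z\Pi\Vert^2=\tr\bigl(\Pi\,G(\tau+h)\,\Pi\bigr).
\]
The right-hand side is nonnegative for small $h$ of either sign, vanishes at $h=0$, and is differentiable there. Hence it is $o(h)$. Altogether $\Vert Z\Vert^2=o(h)$, and the first inequality in \eqref{eq: increment} gives $\varphi'(\tau)\leq0$.
\end{proof}

\section{Marginalisation and arbitrary contractions}\label{sec: marginal}

\begin{proof}[Proof of Theorem \ref{thm: marginal}]
Write $x=(y,z)\in\R^n\times\R^2$ and $\sigma=|z|$, so that $a_i^{\bp}=\frac12|y-p_i|^2+\frac12\sigma^2$. Let $u$ minimise $\cJ_{\bp}$. The centres have no $z$-component, so Proposition \ref{prop: key} gives
\[
\nabla_zu=-wz.
\]
Thus $u$ is invariant under rotations of $z$, and by \eqref{eq: w} so is $w$. We regard both as functions of $(y,\sigma)$ by restricting to $z=(\sigma,0)$. Then
\[
\partial_\sigma u=-\sigma w,\qquad\Delta_zu=-2w-\sigma\,\partial_\sigma w.
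\]
Substituting the second identity into the definition of $w$, we obtain
\begin{equation}\label{eq: slice}
-\Delta_yu+mu+W_s=-\sigma\,\partial_\sigma w.
\end{equation}
At $\sigma=0$, this is the Euler--Lagrange equation of the functional in \eqref{eq: field}. That functional is convex because $W_{ss}\geq0$, so $u(\cdot,0)$ minimises it.

Now consider
\[
e(\sigma)=\int_{\R^n}\left(\frac12|\nabla_yu|^2+\frac m2u^2+W-\frac12\sigma^2w^2\right)\dd y.
\]
We have just shown that $e(0)=\cE(\bp)$. The functions $u$ and $w$ are Schwartz, and $W$ has compact support in $x$. So $e(\sigma)\to0$ as $\sigma\to\infty$, and we may differentiate under the integral and integrate by parts in $y$. Using \eqref{eq: slice} and $\partial_\sigma u=-\sigma w$, we get
\begin{align*}
e'(\sigma)&=\int_{\R^n}\Bigl((-\sigma\,\partial_\sigma w)(-\sigma w)+\sigma\sum_iW_i-\sigma w^2-\sigma^2w\,\partial_\sigma w\Bigr)\dd y\\
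&=-\sigma\int_{\R^n}\Bigl(w^2-\sum_iW_i\Bigr)\dd y.
\end{align*}
The last integrand is the integrand of \eqref{eq: lifted}. Polar coordinates in $z$ therefore give
\[
\cF(\bp)=\cJ_{\bp}(u)=-2\pi\int_0^\infty e'(\sigma)\dd\sigma=2\pi\,\cE(\bp).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: field}]
The endpoints of the motion have the same pairwise distances as $\bp$ and $\bq$, so they are congruent to these configurations in $\R^{n+2}$. By Theorems \ref{thm: marginal} and \ref{thm: monotone},
\[
2\pi\,\cE(\bq)=\cF(\bq)\leq\cF(\bp)=2\pi\,\cE(\bp).\qedhere
\]
\end{proof}

For contractions that come without a motion, we use the following standard form of the leapfrog construction \cite{Alexander,BC}.

\begin{lemma}\label{lem: leapfrog}
Let $\bq$ be a contraction of $\bp$ in $\R^n$. If the points $(p_i,q_i)\in\R^{2n}$ lie in an affine subspace of dimension at most $N$, then $\bq$ is reached from $\bp$ by a continuous contraction in $\R^N$.
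\end{lemma}

\begin{proof}
Let $E$ be the span of the vectors $v_i=(p_i-p_1,q_i-q_1)$, so that $\dim E\leq N$. For $t\in[0,1]$, let $S_t$ be the positive semidefinite operator on $E$ with
\[
\langle S_tv,v\rangle=(1-t)|v'|^2+t|v''|^2,\qquad v=(v',v'')\in E.
\]
The points $p_i(t)=S_t^{1/2}v_i\in E$ depend continuously on $t$, and
\[
|p_i(t)-p_j(t)|^2=(1-t)|p_i-p_j|^2+t|q_i-q_j|^2
\]
is nonincreasing. Finally, embed $E$ isometrically in $\R^N$.
\end{proof}

\section{Applications to capacity}\label{sec: capacity}

We record three facts about the capacities of a compact set $K\subseteq\R^n$. First,
\begin{equation}\label{eq: outer}
\lim_{\varepsilon\downarrow0}\Capa_m\bigl(K+\ball(0,\varepsilon)\bigr)=\Capa_m(K).
\end{equation}
Indeed, if $u$ competes in \eqref{eq: capm} and $\eta>0$, then $(1+\eta)u\geq1$ on a neighbourhood of $K$. Second, interchanging the infima over $m$ and $u$ gives
\begin{equation}\label{eq: newtonlimit}
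\lim_{m\downarrow0}\Capa_m(K)=\Capa_0(K).
\end{equation}

Third, let $n=2$, and suppose that $K$ has nonempty interior. The Green function of $-\Delta+m$ is $(2\pi)^{-1}K_0(\sqrt m\,|x|)$, where $K_0$ is the modified Bessel function. The dual description of capacity \cite[Section~2.2]{AH} states that
\[
\frac{2\pi}{\Capa_m(K)}=\inf_\mu\iint K_0\bigl(\sqrt m\,|x-y|\bigr)\dd\mu(x)\dd\mu(y),
\]
where $\mu$ runs over the probability measures on $K$. We have $K_0(t)=-\log(t/2)-\gamma+o(1)$ as $t\downarrow0$, where $\gamma$ is Euler's constant. Since $K$ is bounded, the resulting error is uniform in $x$ and $y$. Comparing with \eqref{eq: logcap}, we obtain
\begin{equation}\label{eq: loglimit}
\log\capa(K)=\lim_{m\downarrow0}\left(\log\frac2{\sqrt m}-\gamma-\frac{2\pi}{\Capa_m(K)}\right).
\end{equation}

We next compare screened capacity with the field energy of soft conductors. Fix $m>0$, radii $\br$, and $\varepsilon>0$, and write $\br+\varepsilon$ for the radii $r_i+\varepsilon$. Choose smooth nonincreasing functions $\phi_i\geq0$ that are positive exactly on $\bigl(-\infty,\frac12(r_i+\varepsilon)^2\bigr)$. For $\lambda>0$, let $\cE_\lambda$ be the field energy of the interaction
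\[
\lambda\,g(s)\sum_{i=1}^k\phi_i(a_i),
\]
with $g$ as in \eqref{eq: g}. This interaction is admissible by Examples \ref{ex: interactions} \ref{item: soft}.

\begin{lemma}\label{lem: penalty}
For every configuration $\bp$ in $\R^n$,
\[
\Capa_m\ball(\bp,\br)\leq2\sup_{\lambda>0}\cE_\lambda(\bp)\leq\Capa_m\ball(\bp,\br+\varepsilon).
\]
\end{lemma}

\begin{proof}
If $u\geq1$ on $\ball(\bp,\br+\varepsilon)$, then the interaction term in \eqref{eq: field} vanishes. This gives the second inequality.

For the first, put $M=\sup_\lambda\cE_\lambda(\bp)<\infty$. For each integer $\lambda\geq1$, choose $u_\lambda\in H^1(\R^n)$ for which the integral in \eqref{eq: field} is at most $M+1/\lambda$. The interaction is nonnegative, so these functions are bounded in $H^1$ and
\[
\int g(u_\lambda)\sum_i\phi_i(a_i^{\bp})\dd x\leq\frac{M+1}{\lambda}.
\]
A subsequence converges, weakly in $H^1$ and almost everywhere, to a function $u$ with
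\[
\int\bigl(|\nabla u|^2+mu^2\bigr)\dd x\leq2M.
\]
By Fatou's lemma, $g(u)\sum_i\phi_i(a_i^{\bp})=0$ almost everywhere. Hence $u\geq1$ almost everywhere on $\ball(\bp,\br+\varepsilon)$.

Convolve $u$ with a smooth probability density supported in $\ball(0,\varepsilon)$. This does not increase the last integral, and it produces a smooth function that is at least $1$ on $\ball(\bp,\br)$. Cutting this function off far away changes the integral by an arbitrarily small amount. Thus $\Capa_m\ball(\bp,\br)\leq2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: capacity}]
Theorem \ref{thm: field} gives $\cE_\lambda(\bq)\leq\cE_\lambda(\bp)$ for every $\lambda>0$. By Lemma \ref{lem: penalty},
\[
\Capa_m\ball(\bq,\br)\leq2\sup_\lambda\cE_\lambda(\bq)\leq2\sup_\lambda\cE_\lambda(\bp)\leq\Capa_m\ball(\bp,\br+\varepsilon).
\]
Letting $\varepsilon\downarrow0$ and using \eqref{eq: outer} proves \eqref{eq: screened}. Letting $m\downarrow0$ then proves \eqref{eq: main}, by \eqref{eq: newtonlimit} if $n\geq3$ and by \eqref{eq: loglimit} if $n=2$.
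\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: special}]
In cases \ref{item: coplanar} and \ref{item: few}, the points $(p_i,q_i)$ lie in an affine subspace of dimension at most $n+2$. So Lemma \ref{lem: leapfrog} and Theorem \ref{thm: capacity} apply.

In case \ref{item: coordinate}, pass from $\bp$ to $\bq$ by replacing one coordinate at a time. Each step is a contraction, and its paired points lie in a subspace of dimension $n+1$. The same two results apply to each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: plane}]
When $n=2$, every contraction falls under Corollary \ref{cor: special} \ref{item: coplanar}. This proves the first assertion, and also \eqref{eq: screened} for all planar contractions.

For \eqref{eq: tube}, we may assume that $K$ is nonempty. Let $F\subseteq K$ be a finite $\varepsilon$-net of $K$. Then $T[F]$ is an $\varepsilon$-net of $T[K]$, so for every $m>0$,
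\begin{align*}
\Capa_m\bigl(T[K]+\ball(0,r)\bigr)&\leq\Capa_m\bigl(T[F]+\ball(0,r+\varepsilon)\bigr)\\
&\leq\Capa_m\bigl(F+\ball(0,r+\varepsilon)\bigr)\\
&\leq\Capa_m\bigl(K+\ball(0,r+\varepsilon)\bigr).
\end{align*}
Let $\varepsilon\downarrow0$ using \eqref{eq: outer}, and then let $m\downarrow0$ using \eqref{eq: loglimit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Springer, Berlin, 1996.

\bibitem{AL} G. Aishwarya and D. Li, \emph{Gaussian convolution, internal energies, and the Kneser--Poulsen conjecture}, preprint, 2026, arXiv:2609.07041.

\bibitem{Alexander} R. Alexander, \emph{Lipschitzian mappings and total mean curvature of polyhedral surfaces. I}, Trans. Amer. Math. Soc. \textbf{288} (1985), 661--678.

\bibitem{ABPR} A. Arman, A. Bondarenko, A. Prymak, and D. Radchenko, \emph{The Kneser--Poulsen conjecture for $d+5$ balls and uniform contractions}, preprint, 2026, arXiv:2611.41086.

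\bibitem{BSV} D. Betsakos, A. Solynin, and M. Vuorinen, \emph{Conformal capacity of hedgehogs}, arXiv:2205.08107.

\bibitem{BC} K. Bezdek and R. Connelly, \emph{Pushing disks apart---the Kneser--Poulsen conjecture in the plane}, J. Reine Angew. Math. \textbf{553} (2002), 221--236.

\bibitem{BN} K. Bezdek and M. Nasz\'odi, \emph{The Kneser--Poulsen conjecture for special contractions}, Discrete Comput. Geom. \textbf{60} (2018), 967--980.

\bibitem{Csikos} B. Csik\'os, \emph{On the volume of the union of balls}, Discrete Comput. Geom. \textbf{20} (1998), 449--461.

\bibitem{Dubinin} V.~N. Dubinin, \emph{Condenser capacities and symmetrization in geometric function theory}, Birkh\"auser, Basel, 2014.

\bibitem{Eremenko} A. Eremenko, \emph{Sleeping armadillos and Dirichlet's principle}, 2003, \url{https://www.math.purdue.edu/~eremenko/dvi/armadillo.pdf}.

\bibitem{GD} M.~L. Glasser and S.~G. Davison, \emph{A bundling problem}, SIAM Rev. \textbf{20} (1978), 178--180.

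\bibitem{Landkof} N.~S. Landkof, \emph{Foundations of modern potential theory}, Springer, New York, 1972.

\bibitem{Lieb} E.~H. Lieb, \emph{Monotonicity of the molecular electronic energy in the nuclear coordinates}, J. Phys. B \textbf{15} (1982), L63--L66.

\bibitem{PS} G. Parisi and N. Sourlas, \emph{Random magnetic fields, supersymmetry, and negative dimensions}, Phys. Rev. Lett. \textbf{43} (1979), 744--745.

\bibitem{PowersStormer} R.~T. Powers and E. St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{Ransford} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{Solynin} A.~Yu. Solynin, \emph{Problems on the loss of heat: herd instinct versus individual feelings}, Algebra i Analiz \textbf{33} (2021), no.~5, 1--50.

\bibitem{WP} P. Wu and Q. Peng, \emph{The Kneser--Poulsen volume inequalities for $d+4$ balls}, preprint, 2026, arXiv:2612.00056.

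\end{thebibliography}
\end{document}
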